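\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Counterexamples to quasiconcavity in Carnot groups]
{Counterexamples to quasiconcavity for $p$-capacitary\\ potentials and ground states in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every nonabelian Carnot group we construct a real-analytic, uniformly convex ring whose $p$-capacitary potential has superlevel sets that are neither convex nor horizontally convex. The same failure is proved for the Green function, the first eigenfunction, the equilibrium potential and the torsion function.
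\end{abstract}

\maketitle

\section{Introduction}

A basic question on elliptic boundary value problems is whether the level sets of a solution inherit the convexity of the domain. Positive answers usually come from a constant rank theorem, as in \cite{Kor}, or from a comparison of the solution with its quasiconcave envelope, as in \cite{BLS}. Both methods and a number of counterexamples are reviewed in \cite{Zha}.

In Euclidean space the answer is positive for the classical functions of potential theory. This is due to Gabriel \cite{Gab} and Lewis \cite{Lew} for Green functions and $p$-capacitary potentials, to Makar-Limanov \cite{ML} and Kennington \cite{Ken} for the torsion function, and to Brascamp and Lieb \cite{BL} for the first eigenfunction. Euclidean spaces are the abelian Carnot groups, and all Carnot groups have translations and dilations. One may thus expect these theorems to extend to Carnot groups. We show that each of them fails in every nonabelian one.

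Let $\G$ be a Carnot group with Lie algebra $\g=\g_1\oplus\dots\oplus\g_\iota$. We identify $\G$ with $\g\cong\R^N$ by the exponential map. Fix a scalar product on $\g_1$, and let $X_1,\dots,X_m$ be the left-invariant vector fields given by an orthonormal basis. Put $\nabla_Hu=(X_1u,\dots,X_mu)$ and
\[
\Delta_{H,p}u=\sum_iX_i\bigl(|\nabla_Hu|^{p-2}X_iu\bigr)\quad(1<p<\infty),\qquad
\Delta_{H,\infty}u=\sum_{i,j}X_iu\,X_ju\,X_iX_ju .
\]
The sub-Laplacian is $\Delta_H=\Delta_{H,2}$.

Geodesic convexity is too restrictive in this setting \cite{MR}. The accepted notion is horizontal convexity, developed in \cite{DGN,LMS}. A \emph{horizontal line} is a curve $y\mapsto z\cdot(yV)$ with $z\in\G$ and $0\ne V\in\g_1$. A set is \emph{H-convex} if it meets every horizontal line in an interval. In groups of step two, horizontal lines are straight, so convex sets are H-convex.

The known results point towards a positive answer. In groups of Heisenberg type, the $p$-capacitary potential of two concentric gauge balls is a function of the gauge \cite{CDG96}, so its superlevel sets are convex; see \cite{DGGSV} for recent related rigidity theorems. Danielli and Garofalo \cite{DG} proved that capacitary potentials inherit starshapedness, and Dragoni, Garofalo and Salani \cite{DGS} extended this to fully nonlinear equations. In the Heisenberg group, horizontally quasiconvex envelopes are studied in \cite{KLZ}, and the preservation and loss of convexity under evolution equations in \cite{LMZ}. To our knowledge, the convexity of the level sets in a general convex ring or domain has remained undecided, even for $\Delta_H$ in the first Heisenberg group.

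Given bounded domains $\Om_1\Subset\Om_0$, the \emph{$p$-capacitary potential} is the solution of
\begin{equation}\label{eq:ring}
\begin{cases}
\Delta_{H,p}u=0&\text{in }\Om:=\Om_0\setminus\overline{\Om}_1,\\
u=0&\text{on }\partial\Om_0,\\
u=1&\text{on }\partial\Om_1,
\end{cases}
\end{equation}
extended by $1$ to $\overline\Om_1$. For $p<\infty$ it is the unique minimizer of $\int_\Om|\nabla_Hu|^p$ with these boundary values in the Sobolev sense, and it is continuous in $\Om$ \cite{CDG93}. For $p=\infty$ it is the unique viscosity solution in $C(\overline\Om)$ \cite{WangC}. In both cases $0\le u\le1$.

We call a bounded domain \emph{admissible} if it is convex and H-convex, and its boundary is real analytic with positive Euclidean principal curvatures. Our results are the following.

\begin{theorem}\label{T1}
Let $\G$ be a nonabelian Carnot group, $1<p\le\infty$ and $0<\theta<1/2$. There are admissible domains $\Om_1\Subset\Om_0$ such that, for the solution $u$ of \eqref{eq:ring} and every $\sigma\in[\theta,1-\theta]$, the set
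\[
\{z\in\Om_0:\ u(z)\ge\sigma\}
\]
is neither convex nor H-convex.
\end{theorem}

\begin{theorem}\label{T2}
Let $\G$ be a nonabelian Carnot group. For each of the following functions there is an admissible domain $\Om$ for which some superlevel set is neither convex nor H-convex:
\begin{enumerate}
\item the Green function of $\Delta_H$ in $\Om$, with a suitable pole;
\item the positive first Dirichlet eigenfunction of $-\Delta_H$ in $\Om$;
\item the equilibrium potential, defined by $\Delta_Hu=0$ in $\G\setminus\overline\Om$, $u=1$ on $\overline\Om$ and $u\to0$ at infinity;
\item the torsion function, defined by $\Delta_Hu=-1$ in $\Om$ and $u=0$ on $\partial\Om$.
\end{enumerate}
\end{theorem}

The domains have both kinds of convexity and the superlevel sets have neither. So the answer is negative whichever of the two notions is used in the hypothesis and in the conclusion.

The main idea for Theorem \ref{T1} is taken from Qin's counterexample for the Gaussian $p$-capacity \cite{Qin}. One writes the equation as an evolution of level hypersurfaces and solves it by the Cauchy--Kowalevski theorem. The initial level has degenerate curvature, and the initial speed is chosen so that curvature is gained on both sides. A perturbation of the data then spoils the middle level but not the two outer ones.

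In \cite{Qin} the Cauchy problem is solved along a closed convex hypersurface. This cannot be done here, since in the Heisenberg group every such hypersurface has characteristic points. We solve the problem only near one point, close up the two convex caps, and show that the rest of the ring has a smaller effect than the defect of convexity. The use of barriers to transfer a defect from a model to the true solution goes back at least to Wang \cite{WangX}; see also \cite{Zha}.

The argument has three stages. We first construct the local solution, whose expansion to second order turns out not to depend on $\G$ or $p$. We then insert it in a ring. Finally, for Theorem \ref{T2}, we place the degenerate level on the boundary and let it pass through a characteristic point. The anomalous behaviour of harmonic functions at the characteristic point of a paraboloid, on which this last stage relies, was discovered by Jerison \cite{Jer}. We prove the estimates that we need.

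Section 2 fixes coordinates and collects the tools. Section 3 contains the proof of Theorem \ref{T1}, and Section 4 that of Theorem \ref{T2}.

\section{Preliminaries}

\subsection{Basic notation}
Since $\G$ is nonabelian, $\g_2=[\g_1,\g_1]\ne0$. Let $t$ be a nonzero linear form on $\g_2$, extended by zero on the other layers. Then $\omega(V,W)=\frac12t([V,W])$ is a nonzero skew form on $\g_1$. By the normal form of skew matrices, after rescaling $t$ we can choose the orthonormal basis $e_1,\dots,e_m$ of $\g_1$ so that
\[
\omega(e_1,e_2)=1,\qquad \omega(e_1,e_j)=\omega(e_2,e_j)=0\quad(j\ge3).
\]
The operators $\Delta_{H,p}$ do not depend on this choice. Let $x=(x_1,\dots,x_m)$ be the coordinates on $\g_1$, and complete $(x,t)$ to linear coordinates adapted to the layers. We write $e_t\in\g_2$ for the basis vector corresponding to $t$, $|z|$ for the Euclidean norm, and $B_R=\{|z|<R\}$.

Let $\pi(z)=(x,t)$. The Baker--Campbell--Hausdorff formula gives
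\[
\pi(z\cdot z')=\bigl(x+x',\ t+t'+\omega(x,x')\bigr).
\]
Hence \emph{$\pi$ is affine along every horizontal line}. On functions of $(x,t)$,
\begin{equation}\label{eq:X}
X_i=\partial_{x_i}+b_i\,\partial_t,\qquad b_i=\omega(x,e_i),\qquad b_1=-x_2,\quad b_2=x_1 .
\end{equation}
In particular $\Delta_Ht=0$. The dilation $d_\lambda$ multiplies $\g_j$ by $\lambda^j$, and $\Delta_H(u\circ d_\lambda)=\lambda^2(\Delta_Hu)\circ d_\lambda$. We fix a function $\rho$, smooth and positive off the origin, with $\rho\circ d_\lambda=\lambda\rho$.

Let $\alpha=1/(p-1)$, with $\alpha=0$ for $p=\infty$. Where $\nabla_Hv\neq0$, $\Delta_{H,p}v$ is a positive multiple of
\[
\cL v=\sum_{i,j}a_{ij}(\nabla_Hv)X_iX_jv,\qquad
a_{ij}(q)=\alpha\delta_{ij}+(1-\alpha)\frac{q_iq_j}{|q|^2}.
\]
Since $\sum a_{ij}(q)q_iq_j=|q|^2$, every $\Phi\in C^2$ with $\Phi'>0$ satisfies
\begin{equation}\label{eq:chain}
\cL(\Phi(v))=\Phi'(v)\cL v+\Phi''(v)|\nabla_Hv|^2 .
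\end{equation}

\subsection{Admissible domains}

\begin{lemma}\label{lem:adm}
There is $R_0\in(0,1)$ with the following property. Let $0<R\le R_0$, and let $f$ be a real-analytic convex function of $(x,t)$, defined in $B_{2R}$, such that $E=\{f<0\}\cap B_R$ is not empty. Put
\[
F_k=e^{kf}+e^{k(|z|^2-R^2)},\qquad E_k=\{z\in B_{2R}:F_k<1\},\qquad E^k=\{z\in B_{2R}:F_k<3\}.
\]
Then $E_k$ and $E^k$ are admissible for large $k$. The sets $E_k\Subset E$ increase to $E$. The sets $E^k$ contain $\overline E$ and converge to it in the Hausdorff distance.
\end{lemma}

\begin{proof}[\bf Proof.]
For a unit vector $V\in\g_1$, the second derivative of $y\mapsto|z\cdot(yV)|^2$ equals $2$ when $z=0$. Choose $R_0$ so that it is positive for $|z|\le2R_0$ and $|y|\le4R_0$. If $z$ and $z\cdot(yV)$ lie in $B_{2R}$, their $x$-coordinates show that $|y|\le4R$. Thus $B_{2R}$ is H-convex, and $|z|^2$ is convex along the horizontal segments in $B_{2R}$.

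The function $f$ is also convex along these segments, because $\pi$ is affine on them. Hence so is $F_k$. Moreover $F_k$ is real analytic and has positive definite Euclidean Hessian. For large $k$ the two sublevel sets are nonempty and relatively compact in $B_{2R}$, so they are admissible. The remaining assertions follow from the formula for $F_k$, since $\overline E=\{f\le0\}\cap\overline B_R$.
\end{proof}

\subsection{Cauchy--Kowalevski theorem and comparison principles}
We use the following form of the Cauchy--Kowalevski theorem. The parameter $\eps$ is treated as one more tangential variable.

\begin{proposition}\label{prop:CK}
Let $\varphi_0(\xi,\eps)$ and $\varphi_1(\xi,\eps)$ be real analytic near the origin, and let $F$ be real analytic near the point determined by these data at the origin. Then the problem
\[
r_{ss}=F(\xi,r,r_s,D_\xi r,D_\xi r_s,D^2_\xi r),\qquad r|_{s=0}=\varphi_0,\quad r_s|_{s=0}=\varphi_1
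\]
has a solution that is real analytic in $(\xi,s,\eps)$ near the origin.
\end{proposition}

We also use the comparison principle in a bounded open set $U$. Suppose that $\Delta_{H,p}u=0$, and that $w\in C^2(\overline U)$ satisfies $\nabla_Hw\ne0$ and $\cL w<0$. If $u\le w$ on $\partial U$, then $u\le w$ in $U$. For $p<\infty$ the boundary inequality is meant in the Sobolev sense, and the proof consists in testing with $(u-w)^+$. For $p=\infty$ the claim follows from the definition of a viscosity solution. Testing with $(u-w)^+$ also gives the comparison principle for $\Delta_H+\lambda$, provided that $\lambda$ is below the first Dirichlet eigenvalue of $U$.

In Section 4 we need the following standard facts; see \cite{BLU,VSC}.
\begin{enumerate}
\item[(F1)] A locally bounded sequence of solutions of $\Delta_Hu_k+\lambda_ku_k=c$, with $\lambda_k$ bounded and $c$ constant, has a subsequence that converges in $C^\infty_{\rm loc}$.
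\item[(F2)] If $u\ge0$ and $\Delta_Hu\le0$ in a connected open set, then $u>0$ or $u\equiv0$ (Bony's principle).
\item[(F3)] $\Delta_H$ has a positive fundamental solution $\Gamma$ that tends to zero at infinity. The heat kernel of $\G$ is square integrable and dominates all Dirichlet heat kernels.
\end{enumerate}

\section{The counterexample in convex rings}

Throughout this section $p$ and $\theta$ are fixed.

\subsection{The graph equation}
Write $(x,t)=(x_1,\xi)$ with $\xi=(x_2,\dots,x_m,t)\in\R^m$. A function $r(\xi,s)$ with $r_s>0$ defines a function $v$ on an open subset of $\G$ by
\begin{equation}\label{eq:v}
x_1=r(\xi,v).
\end{equation}
Thus $\{v>s\}=\{x_1>r(\xi,s)\}$. Let $Y_i\in\R^m$ be the $\xi$-component of the vector \eqref{eq:X}, evaluated at $x_1=r$, so that
\[
Y_1=-x_2\,\partial_t,\qquad Y_2=\partial_{x_2}+r\,\partial_t,\qquad Y_j=\partial_{x_j}+b_j\,\partial_t\quad(j\ge3).
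\]
Put
\[
\nu_i=\delta_{i1}-D_\xi r\cdot Y_i,\qquad Z_i=(Y_i,\ \nu_i/r_s)\in\R^m\times\R .
\]

\begin{proposition}\label{prop:graph}
We have $X_iv=\nu_i/r_s$. Where $\nu\ne0$, the equation $\cL v=0$ is equivalent to
\begin{equation}\label{eq:graph}
\sum_{i,j}a_{ij}(\nu)\,D^2r(Z_i,Z_j)=0,
\end{equation}
where $D^2r$ is the Hessian in $(\xi,s)$. The coefficient of $r_{ss}$ in \eqref{eq:graph} is $|\nu|^2/r_s^2$.
\end{proposition}

\begin{proof}[\bf Proof.]
Applying $X_i$ to \eqref{eq:v} gives the first formula. Next, differentiate \eqref{eq:v} twice along a horizontal line with direction $\sum c_ie_i$. Since $x_1$ and $\xi$ are affine on this line,
\[
0=\sum_{i,j}c_ic_j\bigl(D^2r(Z_i,Z_j)+r_sX_iX_jv\bigr).
\]
So the symmetric part of $(X_iX_jv)$ is $-D^2r(Z_i,Z_j)/r_s$, which gives \eqref{eq:graph}. The coefficient of $r_{ss}$ is $\sum a_{ij}(\nu)\nu_i\nu_j/r_s^2=|\nu|^2/r_s^2$.
\end{proof}

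\subsection{Construction of a solution with a flat level set}
Let
\[
Q(\xi)=1+x_2+t,\qquad P(\xi)=\frac\theta2|\xi|^2-x_2Q(\xi).
\]

\begin{lemma}\label{lem:local}
There are $R\in(0,R_0]$, $s_0>0$, $\eps_0>0$ and a solution $r=r^\eps(\xi,s)$ of \eqref{eq:graph}, jointly real analytic for $|\xi|\le2R$, $|s|\le s_0$, $|\eps|\le\eps_0$, such that
\[
r(\xi,0)=\eps P(\xi),\qquad r_s(\xi,0)=Q(\xi),
\]
and the following hold.
\begin{enumerate}
\item We have $1/2\le r_s\le2$. The function $v$ is defined on $\overline B_{2R}$, where $\cL v=0$ and $|\nabla_Hv|\ge1/4$. Its $C^2$ norm is bounded independently of $\eps$.
\item In the $C^2$ norm with respect to $\xi$,
\begin{equation}\label{eq:exp}
r=\eps P+sQ+s^2x_2Q+O\bigl(s^2(|s|+|\eps|)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
At $(\xi,s,\eps)=0$ the data give $r=0$, $r_s=1$ and $\nu=(1,0,\dots,0)$. By Proposition \ref{prop:graph}, equation \eqref{eq:graph} can be solved for $r_{ss}$, and Proposition \ref{prop:CK} applies. Choose $s_0$ so that $1/2\le r_s\le2$ and $|\nu|\ge1/2$ for $|\xi|,|s|,|\eps|\le s_0$. Then take $R$ and $\eps_0$ so small that $\pm r(\xi,\pm s_0)>2R$ for $|\xi|\le 2R$ and $|\eps|\le\eps_0$. This proves (1).

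For $s=\eps=0$ we have $r=0$ for all $\xi$. Hence $D_\xi^2r=0$, $\nu=(1,0,\dots,0)$ and
\[
(a_{ij})=\operatorname{diag}(1,\alpha,\dots,\alpha),\qquad
Z_1=(-x_2\partial_t,\ 1/Q),\qquad Z_j=(Y_j,0)\quad(j\ge2).
\]
Only the term $i=j=1$ survives in \eqref{eq:graph}. As $r_{st}=Q_t=1$, it reads
\[
\frac{r_{ss}}{Q^2}-\frac{2x_2}{Q}=0 .
\]
Thus $r_{ss}=2x_2Q$ for $s=\eps=0$, and Taylor's formula gives (2).
\end{proof}

\begin{remark}
Take $\eps=0$ in the first Heisenberg group. The horizontal tangent of the level surface $\{v=s\}$ has $\xi$-component $Y=\partial_{x_2}+O(s)$, and $D^2_\xi r(Y,Y)=2s^2+O(|s|^3)$. So near the origin the horizontal curvature of the level surfaces is nonnegative and vanishes exactly on $\{v=0\}$. The horizontal analogue of the constant rank theorem of \cite{Kor} is therefore false.
\end{remark}

\subsection{Construction of level sets with negative curvature}
From now on $\eps=\delta^2$, where $\delta>0$ is small. All constants are independent of $\delta$. Put $y_0=R/8$ and $\kappa=\theta y_0^2/16$.

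\begin{lemma}\label{lem:defect}
For small $\delta$ the following hold.
\begin{enumerate}
\item The functions $r(\cdot,\delta)$ and $r(\cdot,-\delta)$ are convex for $|\xi|\le2R$.
\item Let $|s|\le(1-\theta)\delta$. There is a horizontal segment $\ell:[-y_0,y_0]\to B_{R/5}$ on which $|v-s|\le C\delta^2$, and such that
\[
v(\ell(0))=s,\qquad v(\ell(\pm y_0))\ge s+2\kappa\delta^2 .
\]
There is also a straight segment with these properties.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
For $|s|\le\delta$, formula \eqref{eq:exp} becomes
\[
r=sQ+\frac{\theta\delta^2}{2}|\xi|^2-(\delta^2-s^2)\,x_2Q+O(\delta^3).
\]
Since $Q$ is affine, $D^2_\xi r(\xi,\pm\delta)=\theta\delta^2I+O(\delta^3)$. This proves (1).

If $|s|\le(1-\theta)\delta$, then $\delta^2-s^2\ge\theta\delta^2$. Therefore
\begin{equation}\label{eq:neg}
r_{x_2x_2}\le-\theta\delta^2+O(\delta^3),\qquad D_\xi^2r=O(\delta^2),\qquad |r|+|D_\xi r|=O(\delta).
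\end{equation}
At the point $z_s=r(0,s)e_1$ we have $v=s$, $Y_1=0$, $\nu_1=1$, $Y_2=\partial_{x_2}+O(\delta)$ and $\nu_2=O(\delta)$. With these values put
\[
V=e_2-\nu_2e_1,\qquad \ell(y)=z_s\cdot(yV).
\]
Then $\ell(y)=ye_2+O(\delta)\in B_{R/5}$ for $|y|\le y_0$, and $\ell$ is tangent to $\{v=s\}$ at $y=0$. Along $\ell$ the coordinate $x_1$ is affine and $\xi=yY_2$.

Let $g(y)$ be the value of $x_1-r(\xi,s)$ at $\ell(y)$. Then $g(0)=g'(0)=0$, and \eqref{eq:neg} gives
\[
\tfrac12\theta\delta^2\le g''=-D_\xi^2r(Y_2,Y_2)\le C\delta^2 .
\]
Hence $g\ge0$ and $g(\pm y_0)\ge4\kappa\delta^2$. Since $1/2\le r_s\le2$, we have $g/2\le v-s\le2g$ along $\ell$. This proves (2) for the horizontal segment. The tangent line of $\ell$ at $y=0$ has the same image under $\pi$ and is also $ye_2+O(\delta)$. As $v$ depends only on $\pi(z)$, it gives the straight segment.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

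\begin{proof}[\bf Proof of Theorem \ref{T1}.]
\emph{Step 1: the ring.} By Lemma \ref{lem:defect}, the functions $f_\pm=r(\xi,\pm\delta)-x_1$ are convex. We have $\{f_\pm<0\}=\{v>\pm\delta\}$, and these sets meet $B_R$. Let $\Om_1$ and $\Om_0$ be the domains $E_k$ of Lemma \ref{lem:adm} for $f_+$ and $f_-$ respectively, with the same $k$. Since $f_-<f_+$, we have $\Om_1\Subset\Om_0$. Choose $k=k(\delta)$ so large that both domains are admissible and that, within $\overline B_{R/2}$,
\begin{equation}\label{eq:incl}
\{v\ge\delta+\delta^3\}\subset\Om_1\subset\{v>\delta\},\qquad
\{v\ge-\delta+\delta^3\}\subset\Om_0\subset\{v>-\delta\}.
\end{equation}

Let $u$ solve \eqref{eq:ring}. Put $\bar u=\delta(2u-1)$ and $U=\Om\cap B_{R/2}$. Then $\Delta_{H,p}\bar u=0$ in $U$, and \eqref{eq:incl} gives
\begin{equation}\label{eq:bdry}
|v|\le2\delta\ \text{ and }\ |\bar u-v|\le3\delta\ \text{ in }U,\qquad
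|\bar u-v|\le\delta^3\ \text{ on }\partial\Om\cap\overline B_{R/2}.
\end{equation}

\emph{Step 2: localization.} We claim that
\begin{equation}\label{eq:close}
|\bar u-v|\le C\delta^3\quad\text{in }U\cap B_{R/4}.
\end{equation}
Fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ in $B_{R/4}$ and $\zeta=1$ outside $B_{R/3}$. Let $w_\pm=v\pm3\delta\zeta$. Where the horizontal gradient does not vanish, $\cL$ is a smooth function of the $2$-jet. Hence Lemma \ref{lem:local}(1) gives, for small $\delta$,
\[
|w_\pm|\le5\delta,\qquad|\nabla_Hw_\pm|\ge\tfrac18,\qquad|\cL w_\pm|\le C_0\delta\qquad\text{in }\overline U .
\]
Put $K=64C_0+2$ and
\[
v_\pm=w_\pm\pm K\delta\,(26\delta^2-w_\pm^2).
\]
For small $\delta$ we have $|2K\delta w_\pm|\le1/2$. By \eqref{eq:chain},
\[
\pm\cL v_\pm=\pm(1\mp2K\delta w_\pm)\cL w_\pm-2K\delta|\nabla_Hw_\pm|^2
\le\tfrac32C_0\delta-\tfrac1{32}K\delta<0 .
\]
Moreover $\pm(v_\pm-v)\ge3\delta\zeta+2\delta^3$. By \eqref{eq:bdry}, the inequalities $v_-<\bar u<v_+$ hold on $\partial\Om\cap\overline B_{R/2}$ and in $U\setminus B_{R/3}$. The comparison principle gives $v_-\le\bar u\le v_+$ in $U$. This proves \eqref{eq:close} with $C=26K$.

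\emph{Step 3: conclusion.} Let $\sigma\in[\theta,1-\theta]$, and put $s=(2\sigma-1)\delta-\kappa\delta^2$. For small $\delta$, independent of $\sigma$, we have $|s|\le(1-\theta)\delta$. Let $\ell$ be either segment of Lemma \ref{lem:defect}(2). By \eqref{eq:incl} it lies in $U\cap B_{R/4}$. Once $C\delta<\kappa$, estimate \eqref{eq:close} yields
\[
\bar u(\ell(0))\le s+C\delta^3<(2\sigma-1)\delta<s+2\kappa\delta^2-C\delta^3\le\bar u(\ell(\pm y_0)).
\]
That is, $u(\ell(0))<\sigma<u(\ell(\pm y_0))$. So $\{u\ge\sigma\}$ is neither convex nor H-convex.
\end{proof}

\begin{remark}
Let $p=2$. The interior gradient estimate on intrinsic balls of radius $c\delta$ turns \eqref{eq:close} into $|\nabla_H(\bar u-v)|\le C\delta^2$ along $\ell$. Hence $\nabla_Hu\ne0$ along $\ell$, and the loss of convexity takes place at noncharacteristic points.

After enlarging $K$, Step 2 also applies to every solution $0\le u\le1$ of $\Delta_Hu=g(u)$ with the same boundary values, where $g$ is a given continuous function. So the semilinear ring theorem of Caffarelli and Spruck \cite{CS} does not extend either.
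\end{remark}

\section{Counterexamples with one boundary component}

Here $p=2$. We start from domains whose boundary contains a piece of the horizontal line $\{ye_2\}$, and then perturb them by Lemma \ref{lem:adm}.

\subsection{Boundary estimates}
For $\eps\ge0$ let
\[
\psi_\eps=t-\eps x_1^2,\qquad\text{so that}\qquad\Delta_H\psi_\eps=-2\eps .
\]
At $ye_2$ we have $\psi_\eps=0$ and $\nabla_H\psi_\eps=(-y,0,\dots,0)$. Thus the origin is the only characteristic point of $\{\psi_\eps=0\}$ on this line. The first lemma concerns the origin. The second is the usual Hopf estimate, to be used at the other points.

\begin{lemma}\label{lem:char}
Let $\eps>0$. For all sufficiently small $\gamma>0$, the functions $W_\pm=(\psi_\eps+\gamma\rho^2)\rho^{\pm\gamma}$ satisfy
\[
\Delta_HW_\pm\le-\eps\rho^{\pm\gamma}\quad\text{in }\G\setminus\{0\}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Both sides are homogeneous of degree $\pm\gamma$. On the compact set $\{\rho=1\}$ we have $\Delta_HW_\pm\to-2\eps$ uniformly as $\gamma\to0$.
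\end{proof}

Note that $\gamma\rho^{2+\gamma}\le W_+\le C\rho^{2+\gamma}$ on $\{\psi_\eps\ge0\}$.

\begin{lemma}\label{lem:hopf}
Let $\psi$ be smooth, with $\psi(q)=0$ and $\nabla_H\psi(q)\ne0$. Let $B$ be a sufficiently small Euclidean ball centered at $q$.
\begin{enumerate}
\item Suppose that $u$ is smooth, $u>0$ and $\Delta_Hu\le0$ in $\{\psi>0\}\cap\overline B$. Then $u\ge c(\psi-|z-q|^2)$ there, for some $c>0$.
\item Let $U\subset\{\psi>0\}$ be open and $M>0$. Suppose that $u\le M$ and $\Delta_Hu\ge-M$ in $U\cap B$, and that $u=0$ on $\partial U\cap B$ in the Sobolev sense. Then $u\le CM(\psi+|z-q|^2)$ in $U\cap B$, where $C$ depends only on $\psi$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\phi_\pm=\psi\pm|z-q|^2$ and $\beta_\pm=\phi_\pm\mp K\phi_\pm^2$. At $q$,
\[
\Delta_H\beta_\pm=\Delta_H\phi_\pm\mp2K|\nabla_H\psi|^2 .
\]
Take $K$ large and then $B$ small, so that $\pm\Delta_H\beta_\pm\le-1$ and $K|\phi_\pm|\le1/2$ in $\overline B$.

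(1) The set $\{\phi_-\ge0\}\cap\partial B$ is a compact subset of $\{\psi>0\}$, so $u\ge c\beta_-$ on it for some $c>0$. Also $\beta_-=0$ where $\phi_-=0$. Since $\Delta_H(u-c\beta_-)<0$, the minimum principle gives $u\ge c\beta_-\ge c\phi_-$ in $\{\phi_->0\}\cap B$. Where $\phi_-\le0$ the claim is trivial.

(2) In $\{\psi\ge0\}\cap\overline B$ we have $\frac12|z-q|^2\le\beta_+\le\phi_+$. For large $C$, the comparison principle in $U\cap B$ gives $u\le CM\beta_+$.
\end{proof}

For small $a,\tau\in\R$, let $\ell(y)$ denote either the horizontal line $(ae_1+\tau e_t)\cdot(ye_2)$ or the straight line $ae_1+ye_2+(\tau+ay)e_t$. In both cases $\ell(0)=ae_1+\tau e_t$, and for $|y|\le1$ the point $\ell(y)$ satisfies
\begin{equation}\label{eq:line}
x_1=a,\qquad t=\tau+ay,\qquad|\ell(y)-ye_2|\le C(|a|+|\tau|).
\end{equation}
We use only these properties, so each argument below excludes both kinds of convexity. Fix $R=R_0$ and $y_*=R/2$.

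\subsection{The Green function and the first eigenfunction}

\begin{proof}[\bf Proof of Theorem \ref{T2}, (1) and (2).]
Apply Lemma \ref{lem:adm} with $f=-\psi_1$, so that $E=\{t>x_1^2\}\cap B_R$. We consider only large $k$.

In case (1), fix $z_0\in E$, let $u_k$ be the Green function of $E_k$ with pole $z_0$, and put $\lambda_k=0$. The sequence $u_k$ increases and is bounded by the fundamental solution with pole $z_0$.

In case (2), let $u_k>0$ be the first eigenfunction of $E_k$ with $\|u_k\|_{L^2}=1$. The eigenvalues $\lambda_k$ decrease. As $u_k=e^{\lambda_k}e^{\Delta_H}u_k$ for the Dirichlet semigroup, (F3) shows that the $u_k$ are uniformly bounded.

By (F1), a subsequence converges locally smoothly in $E$, away from the pole in case (1), to a function $u\ge0$ with $\Delta_Hu\le0$. This limit is not zero, by monotonicity in case (1) and by dominated convergence in case (2). Hence $u>0$ by (F2).

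Take $W_+$ from Lemma \ref{lem:char} with $\eps=1$. Choose $\rho_0$ so small that the closure of $N=\{\rho<\rho_0\}$ does not contain the pole, the first eigenvalue of $N$ exceeds all $\lambda_k$, and
\[
(\Delta_H+\lambda_k)W_+\le\rho^\gamma(-1+C\lambda_k\rho^2)\le0\quad\text{in }E\cap N .
\]
Near $\partial N$, the functions $u_k$ are uniformly bounded and $W_+$ has a positive lower bound in $E$. Comparison in $E_k\cap N$ gives $u_k\le CW_+$, with $C$ independent of $k$. Take $a=0$ and $\tau>0$ in \eqref{eq:line}. Then
\[
u(\ell(0))=u(\tau e_t)\le C\tau^{1+\gamma/2}.
\]
On the other hand, Lemma \ref{lem:hopf}(1) at $q=\pm y_*e_2$ gives $u(\ell(\pm y_*))\ge c\tau-C\tau^2$. For a small fixed $\tau$ we obtain
\begin{equation}\label{eq:three}
u(\ell(0))<\min\{u(\ell(-y_*)),\,u(\ell(y_*))\}.
\end{equation}
The same inequality holds for $u_k$ far along the subsequence, and we take $\Om=E_k$.
\end{proof}

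\subsection{The equilibrium potential}

\begin{proof}[\bf Proof of Theorem \ref{T2}, (3).]
Let $E$ be as above. Let $u_k$ be the equilibrium potential of the outer approximation $E^k$, and put $h_k=1-u_k\in[0,1]$. By (F1), a subsequence of $h_k$ converges in the connected set $\G\setminus\overline E$ to a function $h\ge0$ with $\Delta_Hh=0$. Since $E^k\subset B_{2R}$, we have $u_k\le C\Gamma$ with $C$ independent of $k$. So $h\to1$ at infinity, and $h>0$ by (F2).

Take $a=0$ and $\tau<0$. Apply Lemma \ref{lem:hopf}(2) to $h_k$, with $\psi=-\psi_1$ and $q=\pm y_*e_2$, and let $k\to\infty$. This gives
\[
h(\ell(\pm y_*))\le C|\tau| .
\]

Now take $W_-$ from Lemma \ref{lem:char}, with $\eps=1$ and $\gamma\rho(-e_t)^2<1$. Let
\[
A=\{\psi_1+\gamma\rho^2<0,\ \rho<1\}\subset\G\setminus\overline E .
\]
The function $W_-$ extends continuously to $\overline A$. It vanishes on $\partial A$ except on $\overline A\cap\{\rho=1\}$, which is a compact subset of $\G\setminus\overline E$. For small $c>0$, the minimum principle applied to $h+cW_-$ gives $h\ge-cW_-$ in $A$. Therefore
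\[
h(\ell(0))=h(\tau e_t)\ge c'|\tau|^{1-\gamma/2}.
\]
So $u=1-h$ satisfies \eqref{eq:three} for small $|\tau|$. Hence so does $u_k$ far along the subsequence, and we take $\Om=E^k$.
\end{proof}

\subsection{The torsion function}

\begin{proof}[\bf Proof of Theorem \ref{T2}, (4).]
This time apply Lemma \ref{lem:adm} with $f=-t$, so that $E=\{t>0\}\cap B_R$. Let $u_k$ be the torsion function of $E_k$.

\emph{Step 1: an upper bound.} Let $S=t^{3/4}e^{-x_1^2/t}$ for $t>0$. By \eqref{eq:X},
\[
\Delta_HS=S_{x_1x_1}+2b_1S_{x_1t}+|b|^2S_{tt},\qquad|b|\ge|x_1| .
\]
Direct differentiation gives
\[
S_{x_1x_1}\le t^{-1/4}\bigl(-2+6x_1^2/t\bigr),\qquad|S_{x_1t}|\le Ct^{-3/4},\qquad|S_{tt}|\le Ct^{-5/4}.
\]
By Young's inequality, $\Delta_HS\le-t^{-1/4}+C|b|^2t^{-5/4}$. Also $\Delta_Ht^{3/4}=-\frac3{16}|b|^2t^{-5/4}$. So for small $\eta>0$ we have $\Delta_H(t^{3/4}+\eta S)\le-\eta$ in $E$, and comparison gives
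\[
u_k\le Ct^{3/4}.
\]
Hence $u_k$ increases to a function $u>0$ with $\Delta_Hu=-1$ in $E$.

Let $0<y<y_*$. Near $e_2$, the function $u_k\circ d_y$ is at most $Cy^{3/2}$, and its sub-Laplacian is $-y^2$. Apply Lemma \ref{lem:hopf}(2) to it, with $\psi=t$, $q=e_2$ and $M=Cy^{3/2}$. Scaling back and letting $k\to\infty$, we get
\begin{equation}\label{eq:up}
u(z)\le C_1y^{-1/2}\,t+C(y)|z-ye_2|^2\quad\text{for $z\in E$ near }ye_2,
\end{equation}
where $C_1$ does not depend on $y$.

\emph{Step 2: lower bounds.} Lemma \ref{lem:hopf}(1) gives $c_1>0$ such that
\begin{equation}\label{eq:low1}
u(z)\ge c_1\bigl(t-|z-y_*e_2|^2\bigr)\quad\text{for $z\in E$ near }y_*e_2 .
\end{equation}
Fix $\rho_0$ with $\{\rho\le\rho_0\}\subset B_R$. Given $\eps>0$, take $\gamma$ and $W_+$ from Lemma \ref{lem:char}. In $\{\psi_\eps>0,\ \rho<\rho_0\}\subset E$, the function $u-\psi_\eps/(2\eps)+CW_+$ has negative sub-Laplacian. For large $C$ its lower limit at the boundary is nonnegative. By the minimum principle,
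\begin{equation}\label{eq:low2}
u\ge\frac{\psi_\eps}{2\eps}-C_\eps\rho^{2+\gamma}\quad\text{in }\{\psi_\eps>0,\ \rho<\rho_0\}.
\end{equation}

\emph{Step 3: conclusion.} Fix $y_1\in(0,y_*)$ so small that $2C_1y_1^{-1/2}<c_1y_*/y_1$. Take $a=\tau/y_1$ in \eqref{eq:line} and let $\tau\to0^+$. By \eqref{eq:up} and \eqref{eq:low1},
\[
\limsup\frac{u(\ell(y_1))}\tau\le2C_1y_1^{-1/2}<\frac{c_1y_*}{y_1}\le\liminf\frac{u(\ell(y_*))}\tau .
\]
At $\ell(0)$ we have $\psi_\eps=\tau-O(\tau^2)$ and $\rho=O(\tau^{1/2})$. Since $\eps$ in \eqref{eq:low2} is arbitrary, $u(\ell(0))/\tau\to\infty$. Thus, for a small fixed $\tau$,
\[
u(\ell(y_1))<\min\{u(\ell(0)),\,u(\ell(y_*))\}.
\]
The same holds for $u_k$ with $k$ large, and we take $\Om=E_k$.
\end{proof}

\end{document}
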